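\documentclass{amsart}
\usepackage{amssymb,enumitem}

\def\E{{\mathbb{E}}}
\def\P{{\mathbb{P}}}
\def\R{{\mathbb{R}}}
\def\Dcal{{\mathcal{D}}}
\def\Fcal{{\mathcal{F}}}
\def\Ncal{{\mathcal{N}}}
\def\uN{{\underline{\mathcal{N}}}}
\def\PX{{\mathbf{P}}}
\def\EX{{\mathbf{E}}}
\newcommand{\indicator}[1]{\mathbf{1}_{\{#1\}}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conv-assumption}{Convergence of L\'evy Processes}
\newtheorem*{tightness-assumption}{Tightness Assumption}

\title[A short proof of convergence of local times]{A short proof of the convergence of local times of compound Poisson processes with drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let compound Poisson processes with negative drift converge to a spectrally positive L\'evy process. Lambert and Simatos proved limit theorems for their local times in the space variable, along conditioned excursions and at inverse local times. The convergence is finite-dimensional in general and weak for Pareto jumps. We give a short proof. The finite-dimensional limits are read off from one explicit Laplace transform, and tightness follows from one second moment bound.

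The proof also covers regularly varying jumps. It shows that two of the three finite-dimensional limits hold if and only if the means of the processes converge to the mean of the limit. This condition is missing from the original statements. It is automatic for a centered limit and for Pareto jumps.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Suppose that compound Poisson processes $X_n$, with positive jumps and negative drift, converge weakly to a L\'evy process $X$ of infinite variation. The local time of $X_n$ at a level counts the visits to that level, so it does not depend continuously on the path. Lambert and Simatos~\cite[Theorems~2.3 and~2.4]{LS} showed that it nevertheless converges to the local time of $X$, as a process indexed by the level. The purpose of this paper is to give a short proof of these two theorems. References to~\cite{LS} are to its arXiv version.

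\subsection*{Earlier work}

Invariance principles for the local times of random walks were obtained by Borodin~\cite{Borodin} in the lattice case and by Perkins~\cite{Perkins} in the non-lattice case. Khoshnevisan~\cite{Khoshnevisan} treated compound Poisson processes with a Brownian limit.

In~\cite{LS}, the finite-dimensional limits come from an embedded Markov chain and continuity properties of hitting times. Tightness is the hard part. It rests on a long appendix, which bounds the minimum of two adjacent increments through high moments and uses the concavity of the scale function and the convexity of its derivative. Xu~\cite{Xu1,Xu2} has since described the limit processes by stochastic Volterra equations; in the stable case he takes the tightness result of~\cite{LS} as an input. We know of no other proof of the two theorems.

\subsection*{Main results}

The proof has three ingredients.

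First, Kac's formula~\cite{FP} gives a triangular linear system for the Laplace transform of the local times at finitely many levels. Its solution passes to the limit as soon as the scale functions and the first moments do. For processes of infinite variation, formulas of this kind are due to Li and Zhou~\cite{LZ}; see also Contreras and Rivero~\cite{CR}. We derive the one we need for $X_n$ and $X$ at once.

Second, the difference of the local times at two levels has a small second moment, whatever the starting point. The stopping argument of John and Nirenberg~\cite{JN} (see L\^e~\cite{Le} for stochastic processes) turns this into an exponential tail bound that is uniform in time. Combining such a bound with chaining is the classical way to prove continuity of local times, see~\cite[Section~V.3]{BG} and~\cite{GK}. Uniformity in time lets us treat all the conditioned processes as pieces of one path.

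Third, we stop the chaining at mesh $n^{-3}$. Inside a cell of this size the local time is nonincreasing in the level, apart from at most two steps, so small oscillations need no further estimate. Stopping at a polynomially fine grid is also the idea behind the tightness criterion of Horst, Xu and Zhang~\cite{HXZ}.

One correction to the statements is needed. Lemma~3.4 of~\cite{LS} uses that the mean of $X_n(1)$ converges to that of $X(1)$. This holds if $X$ is centered, and also under the tightness assumption of~\cite{LS}, but it does not follow from weak convergence. We show that it is necessary and sufficient for two of the three finite-dimensional limits. Thus we prove the assertions of the two theorems in every case in which they are true.

\subsection*{Implications}

By Lambert~\cite{Lambert}, the local time processes of $X_n$ considered here are rescaled binary, homogeneous Crump--Mode--Jagers processes. Our results therefore give the scaling limit of these branching processes for regularly varying life lengths of index $-\alpha$, $1<\alpha<2$. Consequences for the Processor-Sharing queue in the Pareto case are developed in~\cite[Section~6]{LS}.

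\subsection*{Organization of the paper}

Section~\ref{sec:notation} gives the setting and the two theorems. Section~\ref{sec:preliminary} recalls the classical facts that we use and computes first moments. Finite-dimensional convergence is proved in Section~\ref{sec:fd} and tightness in Section~\ref{sec:tightness}. No result of~\cite{LS} is used.

\section{Notation and main results}\label{sec:notation}

\subsection{Space $\Dcal$}

Let $\Dcal$ be the space of real c\`adl\`ag functions on $[0,\infty)$ with the $J_1$ topology, $X$ the canonical process, $(\Fcal_t)$ its filtration and $(\theta_t)$ the shifts. Put
\[ T(0)=\inf\{t>0:X(t)=0\},\qquad T(a)=\inf\{t\ge0:X(t)=a\}\quad(a\ne0), \]
and let $H=\sup_{t\le T(0)}X(t)$.

\subsection{Sequence of L\'evy processes}

Fix numbers $\kappa_n>0$, positive random variables $\Lambda_n$ and a positive sequence $s_n\uparrow\infty$, and set $r_n=n/s_n$. Under $\PX_n^x$, the process $X$ starts at $x$, decreases at speed $r_n$, and makes jumps distributed as $\Lambda_n/s_n$ at rate $n\kappa_n$. Its Laplace exponent is
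\[ \Psi_n(\lambda)=\log\EX_n^0\big(e^{-\lambda X(1)}\big)=r_n\lambda-n\kappa_n\E\big(1-e^{-\lambda\Lambda_n/s_n}\big), \]
and we write $d_n=\Psi_n'(0+)=r_n(1-\kappa_n\E\Lambda_n)$.

\begin{conv-assumption}
We always assume that $d_n\ge0$, that is, $X$ does not drift to $+\infty$ under $\PX_n^0$, and that $\PX_n^0$ converges weakly to the law $\PX^0$ of a spectrally positive L\'evy process of infinite variation.
\end{conv-assumption}

Let $\Lambda_n^*$ have density $\P(\Lambda_n\ge x)/\E\Lambda_n$. We write $\PX_n$ and $\PX_n^*$ for the laws of the same process started from $\Lambda_n/s_n$ and from $\Lambda_n^*/s_n$. Objects attached to the limit carry either no index or the index $n=\infty$, and $r_\infty=\infty$. In particular $d=\Psi'(0+)$. For $n\le\infty$, the scale function $W_n$ is the continuous function on $[0,\infty)$ with Laplace transform $1/\Psi_n$.

\subsection{Local times and excursion measures}

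Let $L(a,t)$ be the occupation density of $X$ at level $a$ up to time $t$. For $n=\infty$ it is a continuous additive functional for each $a$, see~\cite[Chapter~V]{Bertoin}. For finite $n$,
\[ L(a,t)=r_n^{-1}\,\#\{s\in[0,t]:X(s)=a\}. \]
This step function of $a$ is viewed as an element of $\Dcal$ by taking right limits. Doing so changes it by at most its modulus of continuity, so we ignore the distinction when proving weak convergence. Set
\[ L^0=\big(L(a,T(0)),\,a\ge0\big),\qquad T^L(\zeta)=\inf\{t\ge0:L(0,t)\ge\zeta\}. \]

Let $\Ncal$ be the excursion measure of $X$ away from $0$, normalized by $L(0,\cdot)$. Let $\uN$ be the excursion measure of $X$ above its running infimum, normalized by the decrease of the infimum. Under both, $L^0(0)=0$. Their analogues for finite $n$ are the measures
\[ \Ncal_n=r_n\PX_n^0\quad\text{and}\quad\uN_n=\kappa_ns_n\PX_n, \]
with paths stopped at $T(0)$.

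\subsection{Additional assumption for tightness}

The assumption made in~\cite{LS} is the following.

\begin{tightness-assumption}
For some $1<\alpha<2$ and all $n$, $s_n=n^{1/\alpha}$ and $\Lambda_n=\Lambda$, where $\P(\Lambda\ge s)=(1+s)^{-\alpha}$.
\end{tightness-assumption}

We only use two of its consequences (Lemma~\ref{lemma:pareto}). One is that $d_n\to d$. The other is that, for some $C,\gamma>0$,
\begin{equation}\label{eq:holder}
\kappa_n\le C\quad\text{and}\quad W_n(x)\le C(x+1/n)^\gamma,\qquad n\ge1,\ 0\le x\le1.
\end{equation}

\subsection{Main results}

\begin{theorem}\label{thm:1}
Let $a_0>0$.
\begin{enumerate}[label=(\roman*)]
\item The finite-dimensional distributions of $L^0$ under $\PX_n(\,\cdot\mid T(a_0)<T(0))$ converge to those of $L^0$ under $\uN(\,\cdot\mid T(a_0)<T(0))$.
\item The finite-dimensional distributions of $L^0$ under $\PX_n^*(\,\cdot\mid T(a_0)<T(0))$ converge to those of $L^0$ under $\Ncal(\,\cdot\mid T(a_0)<T(0))$ if and only if $d_n\to d$.
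\end{enumerate}
Under the tightness assumption, $d_n\to d$ and both sequences converge weakly in $\Dcal$.
\end{theorem}

\begin{theorem}\label{thm:2}
Let $z_n$ be integers with $\zeta_n=z_n/r_n\to\zeta\in(0,\infty)$. The finite-dimensional distributions of $L(\,\cdot\,,T^L(\zeta_n))$ under $\PX_n^0(\,\cdot\mid T^L(\zeta_n)<\infty)$ converge to those of $L(\,\cdot\,,T^L(\zeta))$ under $\PX^0(\,\cdot\mid T^L(\zeta)<\infty)$ if and only if $d_n\to d$. Under the tightness assumption, this sequence converges weakly in $\Dcal$.
\end{theorem}

We prove slightly more. Under~\eqref{eq:holder}, each of these finite-dimensional limits, when it holds, is also a weak limit, and the limit process has a continuous version.

The condition $d_n\to d$ is automatic when $d=0$ (Lemma~\ref{lemma:W}), but not otherwise. Indeed, take any admissible sequence with $d>0$, and add an atom of mass $d_n/n$ at the point $n$ to the $n$th L\'evy measure. The new processes have the required form and are centered. They agree with the old ones up to an exponential time of rate $d_n/n\to0$, so they have the same weak limit.

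\section{Preliminary results}\label{sec:preliminary}

\begin{lemma}\label{lemma:W}
We have $\Psi_n\to\Psi$ and $W_n\to W$ pointwise on $[0,\infty)$. Moreover $r_n\to\infty$ and $0\le\limsup d_n\le d$.
\end{lemma}

\begin{proof}
Weak convergence of infinitely divisible laws implies convergence of their characteristics~\cite[Theorem~8.7]{Sato}. This gives $\Psi_n(\lambda)\to\Psi(\lambda)$, because $e^{-\lambda x}-1+\lambda(x\wedge1)$ is bounded and continuous on $(0,\infty)$ and equivalent to $\lambda^2x^2/2$ at $0$. By convexity $0\le d_n\le\Psi_n(\lambda)/\lambda$, which gives the bound on $\limsup d_n$.

The measure $dW_n$, with its atom at $0$, has Laplace transform $\lambda/\Psi_n(\lambda)$. The continuity theorem~\cite[Section~XIII.1]{Feller} thus gives $W_n(x)\to W(x)$ for $x>0$. Infinite variation means that $W(0)=0$, so by monotonicity $1/r_n=W_n(0)\to0$.
\end{proof}

We use the following classical facts, valid for $n\le\infty$; see~\cite[Chapter~VII]{Bertoin} and~\cite[Chapter~2]{KKR}.

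\begin{enumerate}[label=(\alph*)]
\item\label{f:W} $W_n$ increases strictly from $1/r_n$ to $1/d_n$. It is the renewal function of a possibly killed subordinator, hence subadditive.
\item\label{f:exit} For $0<x\le y$ and $0<a<b$,
\[ \PX_n^x(H\le y)=\frac{W_n(y-x)}{W_n(y)},\qquad\int_a^b\uN_n(H>z)\,dz=\log\frac{W_n(b)}{W_n(a)}. \]
For $n=\infty$, infinite variation implies that $z\mapsto\uN(H>z)$ is continuous on $(0,\infty)$.
\item\label{f:mean} Under $\PX_n^y$, $y>0$, the variable $L^0(y)$ has mean $W_n(y)$. For $n=\infty$ it is exponential~\cite[Section~3.1]{LZ}. For finite $n$, $r_nL^0(y)$ is geometric, by~\ref{f:exit} with $x=y$.
\item\label{f:overshoot} Let $n$ be finite. Under $\PX_n^0(\,\cdot\mid T(0)<\infty)$, the path first enters $(0,\infty)$ at a point distributed as $\Lambda_n^*/s_n$~\cite[Theorem~VII.17]{Bertoin}. From then on it has law $\PX_n^*$.
\end{enumerate}

Let $\nu$ be one of $\PX_n^x$ ($x>0$), $\Ncal_n$ and $\uN_n$. A path that is positive returns to $0$ without skipping any level. Hence the events $\{T(a)<T(0)\}$, $\{H\ge a\}$ and $\{L^0(a)>0\}$ coincide $\nu$-a.e.\ for each $a>0$. The strong Markov property at $T(a)$ and~\ref{f:mean} give
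\begin{equation}\label{eq:first}
\nu\big(L^0(a)\big)=\nu(H\ge a)\,W_n(a).
\end{equation}
In particular, by~\ref{f:exit},
\begin{equation}\label{eq:green}
u_n(x,y):=\EX_n^x\big(L^0(y)\big)=W_n(y)-W_n(y-x)\indicator{y>x},\qquad x,y>0.
\end{equation}
The strong Markov property at the successive visits to $a$ (at the inverse local times if $n=\infty$) gives Kac's identity: for every $\PX_n^a$-integrable functional $Z$ of the stopped path,
\begin{equation}\label{eq:kac}
\nu\Big(\int_{[0,T(0)]}Z\circ\theta_t\;L(a,dt)\Big)=\nu\big(L^0(a)\big)\,\EX_n^a(Z).
\end{equation}

The next lemma gathers identities and limits that also appear in~\cite[Section~3]{LS}.

\begin{lemma}\label{lemma:means}
For $n\le\infty$ and $a,K>0$,
\begin{equation}\label{eq:N}
\Ncal_n\big(T(-K)<T(0)\big)=\frac1{W_n(K)},\quad\Ncal_n\big(T(0)=\infty\big)=d_n,\quad\Ncal_n\big(L^0(a)\big)=1-d_nW_n(a).
\end{equation}
Moreover, $\uN_n(L^0(a))\to\uN(L^0(a))$ and $\uN_n(H=a)\to0$.
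\end{lemma}

\begin{proof}
By~\eqref{eq:green} and translation, $L(0,T(-K))$ and $L(a,T(-K))$ have means $W_n(K)$ and $W_n(K+a)-W_n(a)$ under $\PX_n^0$. Among the excursions away from $0$ that start before $T(-K)$, exactly one hits $-K$, and it does not visit $a$ before doing so. The compensation formula (Wald's identity for finite $n$) therefore gives
\begin{align*}
1&=W_n(K)\,\Ncal_n\big(T(-K)<T(0)\big),\\
W_n(K+a)-W_n(a)&=W_n(K)\,\Ncal_n\big(L^0(a);\,T(0)<T(-K)\big).
\end{align*}
Now let $K\to\infty$. The infinite excursions are those that hit every $-K$, and they never visit $a$. By~\ref{f:W}, $1/W_n(K)\to d_n$ and $W_n(K+a)/W_n(K)\to1$. This proves~\eqref{eq:N}.

For $0<\varepsilon<a$, \ref{f:exit} gives
\[ \frac1\varepsilon\log\frac{W_n(a+\varepsilon)}{W_n(a)}\le\uN_n(H>a)\le\uN_n(H\ge a)\le\frac1\varepsilon\log\frac{W_n(a)}{W_n(a-\varepsilon)}. \]
Letting $n\to\infty$ and then $\varepsilon\to0$, both middle terms converge to $\uN(H\ge a)$. We conclude with~\eqref{eq:first}.
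\end{proof}

In~\cite{LS}, a visit at time $0$ is not counted in $T(a_0)$. This matters only under $\PX_n$ and on $\{H=a_0\}$, so by Lemma~\ref{lemma:means} it has no effect on the limits.

\begin{lemma}\label{lemma:pareto}
The tightness assumption implies $d_n\to d$ and~\eqref{eq:holder}.
\end{lemma}

\begin{proof}
Integrating by parts and using $n=s_n^\alpha$, we find
\[ \Psi_n(\lambda)=d_n\lambda+\kappa_n\lambda^\alpha G(\lambda/s_n),\qquad G(u)=\int_0^\infty\frac{1-e^{-y}}{(u+y)^\alpha}\,dy, \]
where $G$ is finite, continuous and decreasing on $[0,\infty)$. Since $d_n$ is bounded and $r_n\to\infty$, we have $\kappa_n\to1/\E\Lambda=\alpha-1$. Taking $\lambda=1$ shows that $d_n$ has a limit $d'$. Then $\Psi(\lambda)=d'\lambda+(\alpha-1)G(0)\lambda^\alpha$, so $d'=d$.

As $W_n$ increases, $1/\Psi_n(\lambda)\ge W_n(x)e^{-\lambda x}/\lambda$. With $\lambda=1/x$ this gives
\[ W_n(x)\le\frac{e}{x\Psi_n(1/x)}\le\frac{e\,x^{\alpha-1}}{\kappa_nG(1)},\qquad x\ge1/s_n. \]
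Hence $W_n(x)\le C(x+1/s_n)^{\alpha-1}$ for all $x\ge0$, and~\eqref{eq:holder} holds with $\gamma=1-1/\alpha$.
\end{proof}

The same proof applies when $\Lambda_n=\Lambda$ has a regularly varying tail of index $-\alpha$ and $n\P(\Lambda>s_n)\to1$. In that case $\Psi_n(\lambda)=d_n\lambda+n\kappa_ng(\lambda/s_n)$, where $g(u)=\E(e^{-u\Lambda}-1+u\Lambda)\sim G(0)\P(\Lambda>1/u)$ as $u\to0$~\cite[Theorem~8.1.6]{BGT}. For $\beta\in(1,\alpha)$, Potter's bounds~\cite[Theorem~1.5.6]{BGT} give $\Psi_n(\lambda)\ge c\lambda^\beta$ on $[1,s_n]$. Since $s_n\ge\sqrt n$ eventually, \eqref{eq:holder} holds with $\gamma=(\beta-1)/2$.

\section{Convergence of the finite-dimensional distributions}\label{sec:fd}

Fix levels $0<a_1<\dots<a_k$ and numbers $\lambda_i\ge0$, and let $F=\sum_i\lambda_iL^0(a_i)$. Put $\mu_i=r_n(e^{\lambda_i/r_n}-1)$ for finite $n$ and $\mu_i=\lambda_i$ for $n=\infty$. Define $h_k,\dots,h_1$ recursively by
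\[ h_i=1+\sum_{j>i}W_n(a_j-a_i)\,\mu_jh_j. \]

\begin{prop}\label{prop:laplace}
For $n\le\infty$ and $\nu=\Ncal_n$ or $\uN_n$,
\begin{equation}\label{eq:laplace}
\nu\big(1-e^{-F}\big)=\frac{\sum_i\nu(L^0(a_i))\,\mu_ih_i}{1+\sum_iW_n(a_i)\,\mu_ih_i}.
\end{equation}
\end{prop}

\begin{proof}
As $t$ runs from $0$ to $T(0)$, the quantity $e^{-F\circ\theta_t}$ increases from $e^{-F}$ to $1$. For finite $n$ it is multiplied by $e^{\lambda_i/r_n}$ just after each visit to $a_i$, and for $n=\infty$ it is continuous. In both cases
\[ 1-e^{-F}=\sum_i\mu_i\int_{[0,T(0)]}e^{-F\circ\theta_t}\,L(a_i,dt). \]
With $v_i=\EX_n^{a_i}(e^{-F})$, identity~\eqref{eq:kac} yields
\begin{equation}\label{eq:fk}
\nu\big(1-e^{-F}\big)=\sum_i\nu\big(L^0(a_i)\big)\,\mu_iv_i.
\end{equation}
This also holds for $\nu=\PX_n^{a_i}$, and by~\eqref{eq:green} it then reads
\[ v_i=c+\sum_{j>i}W_n(a_j-a_i)\,\mu_jv_j,\qquad\text{where }c=1-\sum_jW_n(a_j)\,\mu_jv_j. \]
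Thus $v_i=ch_i$, and $1/c=1+\sum_jW_n(a_j)\mu_jh_j$. Substituting in~\eqref{eq:fk} gives~\eqref{eq:laplace}.
\end{proof}

\begin{proof}[Proof of the finite-dimensional assertions in Theorems~\ref{thm:1} and~\ref{thm:2}]
The values at level $0$ are deterministic and converge, so we only consider positive levels.
\smallskip

\noindent\textit{Step 1: excursions.} Let $\nu_n=\uN_n$, or let $\nu_n=\Ncal_n$ and assume $d_n\to d$. By Lemmas~\ref{lemma:W} and~\ref{lemma:means}, every quantity on the right of~\eqref{eq:laplace} converges. Hence
\begin{equation}\label{eq:conv}
\nu_n\big(1-e^{-F}\big)\to\nu_\infty\big(1-e^{-F}\big).
\end{equation}
We may assume that $a_0=a_j$ for some $j$. The numerator and denominator of~\eqref{eq:laplace} are affine in $\mu_j$, and the coefficient of $\mu_j$ in the denominator is at least $W_n(a_j)$. Letting $\lambda_j\to\infty$ shows that $\nu_n(1-e^{-F}\indicator{H<a_0})$ is the ratio of the two coefficients of $\mu_j$. So this quantity also converges to its value at $n=\infty$. Subtracting~\eqref{eq:conv}, we get
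\[ \nu_n\big(e^{-F};H\ge a_0\big)\to\nu_\infty\big(e^{-F};H\ge a_0\big). \]
The case $F=0$ gives convergence of the normalizing constants, whose limit is positive because $W$ is strictly increasing. Hence the conditional Laplace transforms converge. This proves Theorem~\ref{thm:1}(i) and, by~\ref{f:overshoot}, the sufficiency in Theorem~\ref{thm:1}(ii).
\smallskip

\noindent\textit{Step 2: inverse local times.} Under $\PX_n^0(\,\cdot\mid T^L(\zeta_n)<\infty)$, the path up to $T^L(\zeta_n)$ consists of $z_n-1$ independent excursions with law $\Ncal_n(\,\cdot\,;T(0)<\infty)/(r_n-d_n)$. Since $F=0$ on infinite excursions, the Laplace transform of $(L(a_i,T^L(\zeta_n)))_i$ is
\begin{equation}\label{eq:sum}
\Big(1-\frac{\Ncal_n(1-e^{-F})}{r_n-d_n}\Big)^{z_n-1}.
\end{equation}
If $d_n\to d$, this tends to $\exp(-\zeta\Ncal(1-e^{-F}))$ by~\eqref{eq:conv}. By the exponential formula for the Poisson process of finite excursions, that is the Laplace transform of the announced limit.
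\smallskip

\noindent\textit{Step 3: necessity.} Suppose that $d_n\to d'\in[0,d)$ along a subsequence. Take a single level $a>a_0$ and $F=L^0(a)$. Along the subsequence, \eqref{eq:laplace}, \eqref{eq:N} and~\eqref{eq:first} give
\[ \Ncal_n\big(1-e^{-F}\big)\to\frac{1-d'W(a)}{1+W(a)},\qquad
\Ncal_n\big(1-e^{-F}\mid H\ge a_0\big)\to\frac{1-d'W(a)}{1-d'W(a_0)}\cdot\frac{W(a_0)}{1+W(a)}. \]
Both expressions are strictly decreasing in $d'\in[0,d]$, and the announced limits correspond to $d'=d$. By~\eqref{eq:sum} and~\ref{f:overshoot}, the convergence then fails in Theorem~\ref{thm:2} and in Theorem~\ref{thm:1}(ii).
\end{proof}

\section{Tightness results}\label{sec:tightness}

In this section $n$ is finite.

\begin{lemma}\label{lemma:tail}
Let $0<a<b$ and $\rho=\sqrt{2W_n(b)W_n(b-a)}$. For all $x>0$ and all integers $k\ge1$,
\[ \PX_n^x\Big(\sup_{t\le T(0)}|L(b,t)-L(a,t)|>4k\rho\Big)\le4^{-k}. \]
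\end{lemma}

\begin{proof}
Let $D_t=L(b,t)-L(a,t)$, with $D_{0-}=0$, and let $D=D_{T(0)}$. If $\varepsilon_1,\varepsilon_2,\dots$ are the jumps of $(D_t)$ up to $T(0)$, then
\[ D^2\le2\sum_i\varepsilon_i\sum_{j\ge i}\varepsilon_j=2\int_{[0,T(0)]}D\circ\theta_t\;dD_t. \]
By~\eqref{eq:green} and subadditivity,
\[ \EX_n^b(D)=W_n(b)-W_n(a)\ge0,\qquad\EX_n^a(D)=W_n(b)-W_n(a)-W_n(b-a)\le0. \]
Since $u_n(x,a)$ and $u_n(x,b)$ are at most $W_n(b)$, identity~\eqref{eq:kac} gives, for every $x>0$,
\begin{equation}\label{eq:second}
\EX_n^x(D^2)\le2u_n(x,b)\,\EX_n^b(D)-2u_n(x,a)\,\EX_n^a(D)\le2W_n(b)W_n(b-a)=\rho^2.
\end{equation}

Let $\sigma_k=\inf\{t\le T(0):|D_t|>4k\rho\}$, with $\inf\emptyset=\infty$. The jumps of $(D_t)$ have size $1/r_n=W_n(0)\le\rho$. So on $\{\sigma_1<\infty\}$, by~\eqref{eq:second},
\[ \big|\EX_n^x(D\mid\Fcal_{\sigma_1})\big|=\big|D_{\sigma_1-}+\EX_n^{X(\sigma_1)}(D)\big|\ge3\rho-\rho=2\rho. \]
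Squaring, taking expectations and using~\eqref{eq:second} again, we get $\PX_n^x(\sigma_1<\infty)\le1/4$ for every $x$. Finally $|D_{\sigma_k-}|\le4k\rho$, so $\sigma_{k+1}<\infty$ implies $\sigma_1\circ\theta_{\sigma_k}<\infty$. The strong Markov property at $\sigma_k$ and induction finish the proof.
\end{proof}

For an integer $M\ge2$, define
\[ \omega_M(\delta)=\sup\big\{|L(a,t)-L(b,t)|:\ t\le T(0),\ a,b\in[1,M],\ |a-b|\le\delta\big\}. \]

\begin{prop}\label{prop:modulus}
Assume~\eqref{eq:holder}. For all $M$ and $\varepsilon>0$,
\[ \lim_{\delta\to0}\ \limsup_{n\to\infty}\ \sup_{x>0}\ \PX_n^x\big(\omega_M(\delta)>\varepsilon\big)=0. \]
\end{prop}

\begin{proof}
Below, $C$ denotes constants that do not depend on $n$, $x$ or $J$. Note that $W_n(M)\le C$ by Lemma~\ref{lemma:W}. A \emph{$j$-cell} is a closed dyadic interval of length $2^{-j}$ in $[1,M]$. Let $\Delta_j$ be the maximum of $|L(b,t)-L(a,t)|$ over $t\le T(0)$ and over $j$-cells $[a,b]$. Let $\ell=\lceil3\log_2n\rceil$ and $1\le J\le\ell$.
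\smallskip

\noindent\textit{Step 1: the grid.} Apply Lemma~\ref{lemma:tail} with $k=j$ to each of the at most $M2^j$ $j$-cells. Outside an event of probability at most $\sum_{j\ge J}M2^{j}4^{-j}=M2^{1-J}$, we have
\begin{equation}\label{eq:grid}
\Delta_j\le4j\sqrt{2W_n(M)W_n(2^{-j})}\le Cj\big(2^{-\gamma j/2}+n^{-\gamma/2}\big)\qquad\text{for all }j\ge J.
\end{equation}

\noindent\textit{Step 2: inside a cell.} Let $I=[a,b]$ be an $\ell$-cell. Say that a jump at time $t\le T(0)$ starts in $I$ if $X(t-)\in I$. From any initial point $x$, the mean number of such jumps is
\[ n\kappa_n\int_Iu_n(x,y)\,dy\le n\kappa_n2^{-\ell}W_n(M)\le Cn^{-2}. \]
By the strong Markov property at the first one, there are two or more with probability at most $Cn^{-4}$. There are at most $2Mn^3$ such cells. So, outside an event of probability $C/n$, at most one jump starts in each $\ell$-cell.

Assume this, and let $t\le T(0)$. The path on $[0,t]$ is made of descending segments, and $r_nL(y,t)$ is the number of those that visit $y$. If $y<y'$ lie in $I$, a segment that visits $y'$ but not $y$ has its lower end in $I$. A lower end is either $X(t)$ or the start of a jump, so there are at most two such segments. Hence $L(y',t)\le L(y,t)+2/r_n$. In particular $L(b,t)-2/r_n\le L(y,t)\le L(a,t)+2/r_n$, and so
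\begin{equation}\label{eq:cell}
|L(y,t)-L(a,t)|\le\Delta_\ell+2/r_n,\qquad y\in I.
\end{equation}

\noindent\textit{Step 3: chaining.} For $y\in[1,M]$ let $y_j=2^{-j}\lfloor2^jy\rfloor$. The points $y_{j-1}$ and $y_j$ are equal or are the ends of a $j$-cell. If $|y-y'|\le2^{-J}$, then $y_J$ and $y'_J$ are equal or are the ends of a $J$-cell. Together with~\eqref{eq:cell} and~\eqref{eq:grid}, this shows that outside an event of probability $M2^{1-J}+C/n$,
\[ \omega_M(2^{-J})\le4\sum_{j=J}^{\ell}\Delta_j+\frac4{r_n}\le C\sum_{j\ge J}j2^{-\gamma j/2}+C\ell^2n^{-\gamma/2}+\frac4{r_n}. \]
Let $n\to\infty$ and then $J\to\infty$.
\end{proof}

\begin{proof}[Proof of the weak convergence in Theorems~\ref{thm:1} and~\ref{thm:2}]
By Lemma~\ref{lemma:pareto} we may assume~\eqref{eq:holder} and, in Steps~2 and~3, that $d_n\to d$. Fix an integer $m\ge1$ and $\varepsilon>0$, and put
\[ \varpi(f,\delta)=\sup\{|f(a)-f(b)|:a,b\in[0,m],\ |a-b|\le\delta\}. \]
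For each of the three sequences, we show that the probability of $\{\varpi(\,\cdot\,,\delta)>2\varepsilon\}$ vanishes as $n\to\infty$ and then $\delta\to0$. Since the values at $0$ converge, the sequence is then tight with continuous limit points~\cite[Proposition~VI.3.26]{JS}, and Section~\ref{sec:fd} identifies the limit.
\smallskip

\noindent\textit{Step 1: Theorem~\ref{thm:1}(i).} Under $\PX_n^2$, consider the excursions above the running infimum that occur before $T(1)$. They form a Poisson process on $[0,1]$ with intensity $\uN_n$. One of them reaches height $a_0$ with probability $p_n=1-\exp(-\uN_n(H\ge a_0))$, and $p_n$ has a positive limit. On that event, the first such excursion has law $\PX_n(\,\cdot\mid H\ge a_0)$. If it occupies the time interval $[s,t]$ and ends at level $y\in[1,2]$, its local time process is $L(y+\cdot\,,t)-L(y+\cdot\,,s-)$. Therefore
\[ \PX_n\big(\varpi(L^0,\delta)>2\varepsilon\mid H\ge a_0\big)\le p_n^{-1}\,\PX_n^2\big(\omega_{m+2}(\delta)>\varepsilon\big), \]
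and Proposition~\ref{prop:modulus} applies.
\smallskip

\noindent\textit{Step 2: Theorem~\ref{thm:2}.} Let $\tau=T^L(\zeta_n)$ and $V(\delta)=\sup_{t\le\tau}\varpi(L(\,\cdot\,,t),\delta)$. For an integer $K\ge1$, translation by $K$ gives
\[ \PX_n^0\big(V(\delta)>\varepsilon,\ \tau<\infty\big)\le\PX_n^K\big(\omega_{K+m}(\delta)>\varepsilon\big)+\PX_n^0\big(T(-K)<\tau<\infty\big). \]
On the last event, one of the first $z_n-1$ excursions is finite and hits $-K$. By~\eqref{eq:N}, its probability is at most $\zeta_n(1/W_n(K)-d_n)$, which tends to $\zeta(1/W(K)-d)$. Also $\PX_n^0(\tau<\infty)=(1-d_n/r_n)^{z_n-1}\to e^{-\zeta d}>0$. Let $n\to\infty$, then $\delta\to0$, then $K\to\infty$. Since $1/W(K)\to d$, we obtain
\begin{equation}\label{eq:V}
\lim_{\delta\to0}\ \limsup_{n\to\infty}\ \PX_n^0\big(V(\delta)>\varepsilon\mid\tau<\infty\big)=0.
\end{equation}
This contains the required bound on $\varpi(L(\,\cdot\,,\tau),\delta)$.
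\smallskip

\noindent\textit{Step 3: Theorem~\ref{thm:1}(ii).} Take $z_n=\lceil r_n\rceil$ in Step~2 and condition on $\tau<\infty$. One of the $z_n-1$ excursions reaches $a_0$ with a probability $q_n$ that tends to $1-\exp(-\Ncal(H\ge a_0))>0$. On that event, by~\ref{f:overshoot}, the positive part of the first such excursion has law $\PX_n^*(\,\cdot\mid H\ge a_0)$. Its local time process is $L(\,\cdot\,,t)-L(\,\cdot\,,s-)$ for some $s\le t\le\tau$. Therefore
\[ \PX_n^*\big(\varpi(L^0,\delta)>2\varepsilon\mid H\ge a_0\big)\le q_n^{-1}\,\PX_n^0\big(V(\delta)>\varepsilon\mid\tau<\infty\big), \]
and~\eqref{eq:V} completes the proof.
\end{proof}

\end{document}
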